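# A short proof of Krupka's theorem on higher-order Hamilton extremals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krupka proved that if a Lagrangian of order $r$ satisfies Shadwick's rank condition, then every Hamilton extremal of a suitable global Lepagean equivalent projects to an extremal. We prove this for all orders and dimensions by inserting two kinds of variations into one identity, which is an instance of the product rule. The proof does not use the Hamilton form, the Lepage property or the Euler–Lagrange equations. The same argument gives Krupka's local theorem.

## 1. Known results and what is new

Let $\lambda$ be a Lagrangian of order $r\ge1$ on a fibred manifold $Y\to X$, with $\dim X=n$ and fibre dimension $m$. Everything is smooth. A local section $\gamma$ of $Y$ is an *extremal* if the first variation of $\int (j^r\gamma)^*\lambda$ vanishes for all compactly supported variations. This is a local property, equivalent to the Euler–Lagrange equations.

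Let $\rho$ be an $n$-form on the jet bundle $j^{2r-1}Y$. A local section $\delta$ of $j^{2r-1}Y\to X$ is a *Hamilton extremal* of $\rho$ if
$$\delta^*i_Z\,d\rho=0$$
for every vector field $Z$ that is vertical over $X$. The section $\delta$ is not assumed to be a jet prolongation. The question is whether its projection to $Y$ is an extremal when $\rho$ is a Cartan form of $\lambda$.

**Known results.** The higher-order canonical equations go back to De Donder [2]. Goldschmidt and Sternberg [3] answered the question for $r=1$ and nonsingular Hessian. For $n=1$, see Krupka and Musilová [7]. Shadwick [8] found a rank condition that works in all orders for the Cartan form of a fixed chart.

The general result is Krupka's [6, Theorem 7]: under Shadwick's condition, the answer is yes for the global Lepagean equivalents described in [6, Theorem 3]. This is the main theorem that we reprove. Its local companion [6, Theorem 5] treats the Cartan form of a chart under a weaker regularity condition.

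Related geometric treatments are due to Kolář [5] and Gotay [4]. The later formalisms [1, 10] take the momenta as independent variables, and the De Donder equations of [9] concern sections that are already prolongations. They address different questions.

**What is new.**

1. We give a short, complete proof of Theorems 7 and 5 of [6] together. It occupies Section 3 and uses no result of [6].
2. Krupka's hypotheses on $\rho$ are replaced by one bound on the order of its coefficients. The form need not be Lepagean.
3. As by-products, we remove the regularity hypothesis from [6, Theorem 9] and show that [6, Theorem 5] requires regularity in the chart being used.

The idea of obtaining holonomy from the triangular dependence of the momenta on the high jet variables belongs to Shadwick and Krupka. Prolonged variations are classical; see [3, 9]. Krupka's argument is the shortest one I know for the full statement, and Section 4 compares it with ours. I know [8] through the account in [6], and I have not compared the proofs in [4, 5] line by line.

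## 2. Statement

In a fibre chart $(x^i,y)$, with $y\in\mathbb R^m$, write $\lambda=L\omega_0$, where
$$\omega_0=dx^1\wedge\dots\wedge dx^n,\qquad \omega_i=i_{\partial/\partial x^i}\omega_0 .$$
The letters $I,J,K,M$ denote ordered strings of indices from $\{1,\dots,n\}$. Juxtaposition means concatenation. Sums run over all ordered strings, and repeated single indices are summed.

The jet coordinates $y_J\in\mathbb R^m$ are symmetric in $J$. A function has *order $\le s$* if it depends only on $x$ and the $y_J$ with $|J|\le s$. We write $d_K$ for iterated total derivatives, and $\partial_K$ for partial derivatives of functions of $x$.

Let $N(J)$ be the number of distinct rearrangements of $J$, and put
$$L^J=\frac1{N(J)}\frac{\partial L}{\partial y_J}\in\mathbb R^m,\qquad 
L^{J,M}=\frac1{N(M)}\frac{\partial L^J}{\partial y_M}\in\mathbb R^{m\times m}.$$
A vertical vector $Z$ has symmetric components $z_J=Zy_J$, and $ZL=\sum_{|J|\le r}L^J\cdot z_J$. The *momenta* [6, (3.6)] are
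$$P^J=\sum_{|K|\le r-|J|}(-1)^{|K|}d_KL^{JK},\qquad 1\le |J|\le r. \tag{1}$$

Call $\rho$ *admissible* in the chart if
$$\rho=L\omega_0+\sum_{|I|<r}f^{Ii}\cdot(dy_I-y_{Ij}\,dx^j)\wedge\omega_i,\qquad f^J=P^J+Q^J, \tag{2}$$
where
$$Q^J=0\ \text{ for }|J|=r,\qquad Q^J\text{ has order}\le 2r-1-|J|\ \text{ for }|J|<r. \tag{3}$$
No symmetry is required of $Q^J$. The choice $Q=0$ gives the local Poincaré–Cartan form $\Theta$ of the chart.

We use two regularity conditions at a point of $j^{2r-1}Y$.

**(S)** *Shadwick's condition.* For each $k=1,\dots,r$, the linear map
$$(S_kz)^J=\sum_{|K|=r-k,\ |M|=r}L^{JK,M}z_{KM},\qquad |J|=k,$$
from symmetric arrays with $2r-k$ indices to symmetric arrays with $k$ indices, is onto.

**(R)** *Krupka's local condition.* We have $Q=0$, and the functions $x^i$, $y_I$ $(|I|<r)$ and $P^J$ $(1\le|J|\le r)$, listed once for each nondecreasing string, are part of a coordinate system.

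> **Theorem.** Let $\delta$ be a Hamilton extremal of $\rho$, and let $\gamma$ be its projection to $Y$. Suppose that the domain of $\delta$ is covered by open sets $U$ with the following property: $\gamma(U)$ lies in a fibre chart in which $\rho$ is admissible and (S) or (R) holds along $\delta(U)$.
>
> Then the projection of $\delta$ to $j^rY$ is $j^r\gamma$, and $\gamma$ is an extremal of $\lambda$.

**Case (S) contains Theorem 7 of [6].** That theorem has two hypotheses.

- The matrices [6, (5.7)] have maximal rank in some chart around each point. For $s=2r-k$, that matrix is the matrix of $S_k$, up to transposition and nonzero scaling of its rows. The source of $S_k$ has dimension at least that of its target, so maximal rank means that $S_k$ is onto.
- In every chart, $\rho$ is given by [6, (3.9)–(3.11)]. These formulas say that $\rho$ has the form (2) with $Q^J=0$ for $|J|=r$. For $|J|=k<r$, they express $Q^J$ as a sum of terms $\pm d_Kg$, where $g$ has order $\le 2r-1-k-|K|$. Hence (3) holds.

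**Case (R) is Theorem 5 of [6].** As in Krupka's proof, regularity refers to the chart that defines $\Theta$. Section 5.3 shows that this is necessary.

## 3. Proof

Call a vertical vector *high* if $z_J=0$ for all $|J|<r$.

**Lemma.** *Suppose that (S) or (R) holds at a point. Let $1\le k\le r$, and let $(a_J)_{|J|=k}$ be a symmetric array. Then there is a high vector $Z$ at that point with*
$$Zf^J=a_J\quad(|J|=k),\qquad Zf^J=0\quad(|J|>k).$$

*Proof.* Under (R) this is immediate, since the derivatives of coordinate functions along a vector can be prescribed freely.

Under (S), let $Z$ have only components $z_J$ with $|J|=2r-k$. It is high, and it annihilates every function of order less than $2r-k$. The term of (1) indexed by $K$ has order $\le r+|K|$. Together with (3), this gives $Zf^J=0$ for $|J|>k$. For $|J|=k$, only the terms of (1) with $|K|=r-k$ survive, and the chain rule gives
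$$Zf^J=(-1)^{r-k}\sum_{|K|=r-k}Z\big(d_KL^{JK}\big)=(-1)^{r-k}\sum_{|K|=r-k,\ |M|=r}L^{JK,M}z_{KM}.$$
The right side is $(-1)^{r-k}(S_kz)^J$, and $S_k$ is onto. ∎

**The identity.** Work over one of the sets $U$. Put $u_J=y_J\circ\delta$, so that $u=u_\emptyset$ represents $\gamma$, and set
$$e_{Ii}=\partial_iu_I-u_{Ii},\qquad |I|<r.$$
Functions on the jet bundle are now evaluated along $\delta$. By (2),
$$\delta^*\rho=\Big(L+\sum_{1\le|J|\le r}f^J\cdot e_J\Big)\omega_0 .$$

Let $Z$ be a vertical field whose components $z_J$ are compactly supported functions of $x\in U$. Its flow replaces $u_J$ by $u_J+tz_J$. We differentiate the last formula along this flow at $t=0$. By Cartan's formula, the left side gives $\delta^*i_Zd\rho+d(\delta^*i_Z\rho)$, and the exact term integrates to zero. The product rule on the right side then gives
$$\int_U\delta^*i_Zd\rho=\int_U\Big[\,ZL+\sum_{1\le|J|\le r}(Zf^J)\cdot e_J+\sum_{|I|<r}f^{Ii}\cdot(\partial_iz_I-z_{Ii})\Big]dx. \tag{4}$$
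This holds for every section $\delta$. For a Hamilton extremal, the left side is zero.

**Step 1: take $Z$ high.** Since $f^J=L^J$ for $|J|=r$, the last sum in (4) equals $-\sum_{|J|=r}L^J\cdot z_J=-ZL$. Only the middle sum remains. It is linear in the arbitrary functions $z_J$ and contains none of their derivatives. Hence, at every point of $\delta(U)$,
$$\sum_{1\le |J|\le r}(Zf^J)\cdot e_J=0\quad\text{for every high vector }Z. \tag{5}$$

Let $1\le k\le r$, and suppose that $u_I=\partial_Iu$ on $U$ for all $|I|<k$. This is trivially true for $k=1$. Then $e_J=0$ for $|J|<k$. For $|J|=k$ we have $e_J=\partial_Ju-u_J$, which is symmetric in $J$. At any point, apply the Lemma with $a_J=e_J$. Equation (5) becomes
$$\sum_{|J|=k}|\partial_Ju-u_J|^2=0 .$$
By induction, $u_J=\partial_Ju$ for all $|J|\le r$. Thus $\delta$ projects to $j^r\gamma$, and all the $e_J$ vanish.

**Step 2: take $z_J=\partial_J\eta$,** where $\eta\in C_c^\infty(U,\mathbb R^m)$. The last sum in (4) vanishes identically, and the middle sum vanishes by Step 1. Since $L$ has order $\le r$, what remains is
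$$0=\int_U\sum_{|J|\le r}L^J(j^r\gamma)\cdot\partial_J\eta\;dx=\int_U\frac{d}{dt}\Big|_{t=0}L\big(j^r(u+t\eta)\big)\,dx .$$
So $\gamma$ is an extremal over each $U$, and hence an extremal. ∎

## 4. Comparison with Krupka's proof

| Task | In [6] | Here |
|---|---|---|
| Obtain the equations | Construct the Hamilton form on $j^1(j^{2r-1}Y)$, identify it with the Euler–Lagrange form of an extended Lagrangian (Theorem 4), and expand it | The product rule (4) |
| Prove holonomy up to order $r$ | Find the rank of the block matrix (5.4) | One vector for each order, giving a sum of squares |
| Prove extremality | Substitute into the remaining $r$ families of Hamilton equations and reduce them to the Euler–Lagrange equations | One variation, with no computation |
| Pass from $\Theta$ to $\rho$ | Repeat the argument by analogy | No separate argument, because the chosen vector annihilates the relevant $Q^J$ |

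The largest saving is in the third row. The section $\delta$ need not be a prolongation beyond order $r$, so its momenta are not yet known to be those of $j^{2r-1}\gamma$. On Krupka's route they are unknown functions, and for a global $\rho$ they are not symmetric. They must be eliminated from a chain of differential equations. In Step 2 they are multiplied by zero.

Step 1 also supplies a point omitted in [6]. There the vanishing of all the $e_{Ii}$ is deduced from the rank of (5.4) alone. When $n,r\ge2$, however, the columns belonging to $e_{12}$ and $e_{21}$ are equal, because $P^{12}=P^{21}$. Rank alone therefore cannot force both to vanish. The induction provides the symmetry that is needed.

The order bound (3) cannot be relaxed by one. Take $n=m=1$, $r=2$, $L=\frac12y_{11}^2$ and $Q^1=y_{111}$, so that $f^1=0$. By (4), every section with $u_1=u_{11}=u_{111}=0$ is a Hamilton extremal, whatever $u$ is.

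## 5. Complements

Nothing in this section is used in the proof above.

### 5.1 Theorems 6 and 9 of [6]

Theorem 6 of [6] says that (S) implies (R) for $\Theta$. By the Lemma, we can prescribe $ZP^J$ successively for $|J|=r,r-1,\dots,1$, each time adding a high vector that leaves the earlier choices unchanged. So the $dP^J$ are independent on high vectors, which is (R).

Theorem 9 of [6] holds without its regularity hypothesis.

**Corollary.** *Let $\rho$ be admissible in a chart around each point. Let $w$ be a section of $j^{2r-1}Y\to j^{r-1}Y$ with $w^*d\rho=0$. If $\delta=w\circ j^{r-1}\gamma$ projects to $j^r\gamma$, then $\gamma$ is an extremal.*

*Proof.* Here all $e_J$ vanish by assumption. Along $\delta$, the field with components $\partial_J\eta$ is the sum of a vertical field tangent to the image of $w$ and a high field, both compactly supported. The left side of (4) vanishes for the first field because $w^*d\rho=0$. The right side vanishes for the second by the cancellation in Step 1. So (4) is zero for their sum, and Step 2 applies. ∎

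### 5.2 Existence of global forms

The Theorem takes $\rho$ as given. For completeness, we check that Krupka's partition-of-unity construction produces a Lepagean form that is admissible in every chart.

First, the form $\bar\Theta$ of one chart is admissible in any other chart on their overlap. Put $\theta_I=dy_I-y_{Ij}dx^j$. Each $\bar\theta_I$ is a combination of the $\theta_K$ with $|K|\le|I|$. The coefficients have order $\le|I|$, and those with $|K|=|I|$ are given by the tensor transformation law. Hence the coefficients $f^J$ of $\bar\Theta$ with $|J|=k$ are the tensor-density transform of the barred momenta with $k$ indices, plus terms involving momenta with more indices. These extra terms have order $\le2r-1-k$, and they are absent when $k=r$.

For $k=r$, the transform equals $L^J$ by the chain rule. For $k<r$, formula (1) gives
$$P^J\equiv(-1)^{r-k}\sum_{|K|=r-k,\ |M|=r}L^{JK,M}y_{KM}$$
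modulo functions of order $\le 2r-1-k$. The top-order Hessian is a tensor density, and $y_{KM}$ transforms as a tensor modulo lower order. So the transform equals $P^J$ modulo order $\le2r-1-k$. This proves (3).

Now take a locally finite partition of unity $\chi_\alpha$ on $Y$ subordinate to fibre charts. Let $\rho$ be the sum of the local Poincaré–Cartan forms of the Lagrangians $\chi_\alpha\lambda$. Admissibility is linear in $(\lambda,\rho)$, so $\rho$ is admissible in every chart.

The Lepage condition says that the 1-contact part of $d\rho$ involves only $\theta_\emptyset$. It is intrinsic and linear. Taking $f^{Ii}$ symmetric in $I$ and differentiating (2), we find that it reads
$$f^{(J)}=L^J-d_if^{Ji},\qquad 1\le|J|\le r.$$
Here parentheses denote symmetrization, and $f^{Ji}=0$ for $|J|=r$. The momenta (1) satisfy this, so each summand is Lepagean, and so is $\rho$.

Finally, put $g^J=Q^J-Q^{(J)}$. The Lepage condition gives $Q^J=g^J-d_iQ^{Ji}$, and iterating this yields Krupka's formulas (3.10)–(3.11).

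### 5.3 The chart in Theorem 5 of [6]

Krupka calls a point regular if (R) holds for the Poincaré–Cartan form of *some* chart. His proof of Theorem 5 uses (R) in the chart that defines the Hamilton equations. If the two charts may be unrelated, the statement is false.

Take $Y=\mathbb R^2\times\mathbb R$, $r=3$ and
$$L=L_0+y_1^3,\qquad L_0=y_{111}y_{222}-y_{112}y_{122}.$$
In the standard chart, $P^1=3y_1^2$, $P^2=0$, and
$$\begin{aligned}
(P^{111},P^{112},P^{122},P^{222})&=(y_{222},\,-\tfrac13y_{122},\,-\tfrac13y_{112},\,y_{111}),\\
(P^{11},P^{12},P^{22})&=\tfrac23(-y_{1222},\ y_{1122},\,-y_{1112}).
\end{aligned}\tag{6}$$
The Euler–Lagrange expression is $-d_iP^i=-6y_1y_{11}$. Let $u=(x^1)^2$, and let $u_J=0$ for $|J|\ge1$. Every term on the right of (4) vanishes. So this section is a Hamilton extremal of $\Theta$, although $u$ is not an extremal.

Nevertheless every point is regular in some chart. By translation invariance, it suffices to consider points over $x=0$. Use the coordinates
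$$\bar x^1=x^1+\tfrac12(x^2)^2,\qquad \bar x^2=x^2+\tfrac12(x^1)^2,\qquad \bar y=y .$$
Give $\bar x^i$ weight $1$ and $\bar y_J$ weight $3-|J|$. Modulo weight $\ge2$, the Jacobian is $1$ and
$$y_{111}=\bar y_{111}+3\bar x^1\bar y_{112}+3\bar y_{12},\qquad 
y_{112}=\bar y_{112}+\bar x^2\bar y_{111}+2\bar x^1\bar y_{122}+\bar y_{22}.$$
The other two formulas follow by exchanging $1$ and $2$. Dropping the bars, the new density is $L_0+L_1$ modulo weight $\ge2$, where
$$\begin{aligned}L_1={}&2x^1(y_{112}y_{222}-y_{122}^2)+2x^2(y_{111}y_{122}-y_{112}^2)\\&+3y_{12}(y_{111}+y_{222})-y_{11}y_{112}-y_{22}y_{122}.\end{aligned}$$

By (1), a term of weight $q$ that is quadratic in the jet variables contributes to $P^J$ at $x=0$ only variables of order $6-|J|-q$. The cubic term contributes only first derivatives. Thus at $x=0$ the two lines of (6) still hold, modulo orders $\le2$ and $\le3$ respectively. Modulo order $\le3$, the $P^i$ come from $L_1$ alone.

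Write $a=y_{1111}$ and $b=y_{1222}$. At $x=0$,
$$\begin{aligned}
P^2&\equiv-d_1L_1^{12}-d_2L_1^{22}+d_1d_1L_1^{112}+2d_1d_2L_1^{122}+d_2d_2L_1^{222}\\
&=-\tfrac32(a+b)+b+\tfrac13(4b-a)+\tfrac23(2a-5b)+3b\\
&=\tfrac12(y_{1222}-y_{1111}).
\end{aligned}$$
By symmetry, $P^1\equiv\frac12(y_{1112}-y_{2222})$. The Jacobian of the nine momenta with respect to the nine variables of orders $3$ and $4$ is therefore block triangular with invertible diagonal blocks. So (R) holds for the Poincaré–Cartan form of the new chart at every point over $x=0$.
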